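\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbf{P}}
\def\OO{\mathcal{O}}
\def\Sec{\mathrm{Sec}}

\begin{document}

\title{\bf Apparent double points and the Pl\"ucker--Clebsch formula in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small Abstract: We prove that a smooth $n$-fold of degree $d$ and sectional genus $g$, spanning a projective space of dimension at least $2n+1$, has at most $\binom{d-n}{2}-g$ apparent double points. For $n\geq 2$ the bound is attained exactly by the rational scrolls. This answers, in a stronger form, a question of Ciliberto and Di Gennaro. We deduce a bound for the degree of the secant variety of a smooth projective variety.}

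\section{Introduction}

The number of apparent double points is one of the oldest invariants of a projective variety. It served to classify space curves in the nineteenth century, and Severi extended its study to higher dimension. For a smooth curve of degree $d$ and genus $g$, it is given by the formula of Pl\"ucker and Clebsch: a general plane projection has $\delta$ nodes, where
$$\delta+g=\binom{d-1}{2}.$$
Thus, among curves of a given degree, the rational ones have the most apparent double points.

We work over $\mathbb C$. Throughout the paper, $X\subset \PP^r$ is a smooth, irreducible, nondegenerate variety of dimension $n\geq 1$ and degree $d$, with hyperplane class $H$. Its \emph{sectional genus} $g$ is the genus of a general curve section. When $r\geq 2n+1$, the \emph{number of apparent double points} $\delta(X)$ is the number of unordered pairs of distinct points of $X$ having the same image under a general projection to $\PP^{2n}$. When $r\leq 2n$ we set $\delta(X):=0$. We call $X$ a \emph{scroll} if $(X,H)\cong(\PP(\mathcal V),\OO(1))$ for a vector bundle $\mathcal V$ on a smooth curve, and a \emph{rational scroll} if that curve is $\PP^1$.

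For $n\geq 2$, the number $\delta(X)$ depends on all the Chern classes of $X$, and its maximum for a given degree cannot be read off from the double point formula. Ciliberto and Di Gennaro \cite{CD} proved that a surface in $\PP^r$ with $r\geq 5$ satisfies $\delta(X)\leq \binom{d-2}{2}$, with equality exactly for rational scrolls. They raised the question of extending this to every dimension, where the value for a rational scroll is $\binom{d-n}{2}$, and they obtained the extension in some special cases. We answer the question in general, with a bound which retains the genus term of the classical formula:

\begin{theorem}\label{main}
If $r\geq 2n+1$, then
$$\delta(X)+g\leq \binom{d-n}{2}.$$
Equality holds if and only if $X$ is a curve or a rational scroll. In particular $\delta(X)\leq \binom{d-n}{2}$, with equality exactly for rational scrolls.
\end{theorem}

For surfaces this sharpens the bound of \cite{CD} by the term $g$. For scrolls one has $\delta(X)=\binom{d-n}{2}-\binom{n+1}{2}g$, and all other varieties obey a second bound:

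\begin{theorem}\label{gap}
If $n\geq 2$, $r\geq 2n+1$ and $X$ is not a scroll, then
$$\delta(X)\leq \left(\binom{d-1}{2}-g\right)\Bigl(1-\frac{3}{d-1}\Bigr)^{n-1}.$$
\end{theorem}

So for fixed $n$, a variety which is not a scroll misses the maximum $\binom{d-n}{2}$ by at least $\frac{n-1}{2}d-O(1)$.

Both results come from comparing $X$ with its linear sections. For $1\leq j\leq n$ we denote by $X_j\subset \PP^{r-n+j}$ a general linear section of dimension $j$. We set $\delta_j:=\delta(X_j)$ and $\delta_0:=\binom d2$.

\begin{theorem}\label{logconcave}
The sequence $\delta_0,\delta_1,\ldots,\delta_n$ is log-concave, and for $1\leq j<n$ one has
$$\delta_n\cdot \delta_{j-1}^{\,n-j}\leq \delta_j^{\,n-j+1}.$$
\end{theorem}

This bounds $\delta(X)$ in terms of a curve section or a surface section, so the higher Chern classes never have to be estimated. To prove it, we realize all the $\delta_j$ as mixed intersection numbers of two nef divisors on one variety, and we apply the inequalities of Khovanskii and Teissier. The intersection calculation is a form of Severi's double point formula (see \cite{Fu}, Section 9.3, and \cite{FOV} for its relation to joins). Inequalities of Hodge type have been applied in a similar way to mixed multiplicities by Huh \cite{Hu} and to polar degrees by Zak \cite{Z}.

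Finally we consider the secant variety $\Sec(X)$, whose degree was bounded from below by Ciliberto and Russo \cite{CR}. We obtain an upper bound, which applies to secant defective varieties as well:

\begin{theorem}\label{secant}
If $\dim \Sec(X)=n+1+k$ with $k\geq 1$, then
$$\deg \Sec(X)\leq \binom{d-k}{2}-g.$$
\end{theorem}

\section{Secant lines and linear sections}

In this section there is no restriction on $r$. Let $B$ be the blow-up of $X\times X$ along the diagonal. We denote by $E$ the exceptional divisor, and by $H_1, H_2$ the pull-backs of $H$ under the two projections. The Pl\"ucker coordinates of the line joining two points generate the ideal of the diagonal. They therefore define a morphism from $B$ to the Grassmannian of lines in $\PP^r$.

Let $\mathcal E$ be the pull-back of the rank $2$ bundle whose fibre is the space of linear forms on the line. Then $\det \mathcal E=\OO_B(H_1+H_2-E)$, and evaluation at the first point gives an exact sequence
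\begin{equation}\label{seq}
0\longrightarrow \OO_B(H_2-E)\longrightarrow \mathcal E\longrightarrow \OO_B(H_1)\longrightarrow 0.
\end{equation}
The universal line $p:\Sigma:=\PP(\mathcal E)\rightarrow B$ is a smooth irreducible variety of dimension $2n+1$. It carries a morphism $\sigma:\Sigma\rightarrow \PP^r$ with image $\Sec(X)$. We set
$$\xi:=c_1(\sigma^*\OO(1)) \quad \mbox{and}\quad h:=p^*H_1.$$
Both classes are base point free, hence nef.

If $r\geq 2n+1$, the preimage under $\sigma$ of a general linear space $\Lambda$ of codimension $2n+1$ is finite, reduced and disjoint from $p^{-1}(E)$. Its points correspond to the ordered pairs of distinct points of $X$ identified by the projection from $\Lambda$. Hence
\begin{equation}\label{top}
\xi^{2n+1}=2\delta(X).
\end{equation}
If $r\leq 2n$, both sides of (\ref{top}) vanish.

\subsection{The intersection numbers on $\Sigma$}
We denote by $N$ the normal bundle of $X$ in $\PP^r$ and set
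$$\gamma_k:=c_k(N(-1))\cdot H^{n-k}\quad \mbox{for } 0\leq k\leq n.$$
The Euler sequence and the normal bundle sequence give
\begin{equation}\label{normal}
c(N(-1))=c\bigl((T_X\oplus \OO_X)(-1)\bigr)^{-1}.
\end{equation}
We write $c(T_X)^{-1}=\sum_i s_i$, with $s_i$ of codimension $i$. The formula for the Segre classes of a twisted bundle (\cite{Fu}, Example 3.1.1) then yields
\begin{equation}\label{gamma}
\gamma_k=\sum_{i=0}^k \binom{n+k}{n+i}\, s_i\cdot H^{n-i}.
\end{equation}

\begin{proposition}\label{mixed}
For $0\leq j\leq n$ we have
$$\xi^{n+1+j}\cdot h^{n-j}=d^2-\sum_{k=0}^j\gamma_k=2\delta_j.$$
\end{proposition}

\begin{proof}
From (\ref{seq}) we get $p_*(\xi^{m+1})=\sum_{i=0}^m H_1^i(H_2-E)^{m-i}$. Since $H_1^{n+1}=0$, it follows that
$$\xi^{n+1+j}\cdot h^{n-j}=\sum_{k=0}^j H_1^{n-k}\cdot (H_2-E)^{n+k}.$$
The diagonal has normal bundle $T_X$. So the push-forward of $(-E)^a$ to $X\times X$ is zero for $0<a<n$, and for $a=n+i$ it is the class $-s_i$ on the diagonal (\cite{Fu}, Corollary 4.2.2). Expanding the power and using (\ref{gamma}), we find
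$$H_1^{n-k}\cdot (H_2-E)^{n+k}=H_1^{n-k}\cdot H_2^{n+k}-\gamma_k.$$
The first term on the right equals $d^2$ for $k=0$ and vanishes for $k>0$. This proves the first equality.

For $j=n$ the second equality now follows from (\ref{top}). For $1\leq j<n$ we apply that case to $X_j$. Its normal bundle in $\PP^{r-n+j}$ is the restriction of $N$, so $X_j$ and $X$ have the same numbers $\gamma_0,\ldots,\gamma_j$. For $j=0$ we use $\gamma_0=d$.
\end{proof}

\noindent \emph{Proof of Theorem \ref{logconcave}.}
Let $A$ and $A'$ be ample $\mathbb Q$-divisors on an irreducible projective variety of dimension $m$. The Khovanskii--Teissier inequalities state that the positive numbers $a_i:=A^i\cdot (A')^{m-i}$ satisfy $a_i^2\geq a_{i-1}a_{i+1}$ (see \cite{L}, Section 1.6). The ratios $a_i/a_{i-1}$ are then non-increasing, so that
$$a_{i+t}\cdot a_{i-1}^{\,t}\leq a_i^{\,t+1}\quad \mbox{for } 1\leq i<i+t\leq m.$$
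By continuity these inequalities hold for nef classes too. We apply them to $\xi$ and $h$ on $\Sigma$, where $a_{n+1+j}=2\delta_j$ by Proposition \ref{mixed}. \hfill $\Box$

\subsection{Curves, surfaces and scrolls}
We shall need the following classical values.

\begin{proposition}\label{values}
(1) One has $\delta_1=\binom{d-1}{2}-g$.

\noindent (2) If $n\geq 2$ and $S:=X_2$, then
$$\delta_1-\delta_2=(K_S+H)^2+2d-6\chi(\OO_S).$$

\noindent (3) If $X$ is a scroll, then $\delta(X)=\binom{d-n}{2}-\binom{n+1}{2}g$.
\end{proposition}

\begin{proof}
{\bf (1)} Formula (\ref{gamma}) on the curve $X_1$ gives $\gamma_1=2d+2g-2$, and we apply Proposition \ref{mixed}.

\noindent {\bf (2)} Formula (\ref{gamma}) on $S$, together with Noether's formula, gives
$$\gamma_2=6d+4K_S\cdot H+K_S^2-c_2(S)=2(K_S+H)^2+4d-12\chi(\OO_S).$$
By Proposition \ref{mixed} we have $\gamma_2=2(\delta_1-\delta_2)$.

\noindent {\bf (3)} The base curve has genus $g$ and $\deg \mathcal V=d$. Let $F$ be the class of a fibre. The relative Euler sequence shows that, up to numerical equivalence,
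$$c\bigl((T_X\oplus\OO_X)(-1)\bigr)=(1-dF)\bigl(1-H-(2g-2)F\bigr).$$
From (\ref{normal}) we obtain $\gamma_k=2d+k(2g-2)$ for $1\leq k\leq n$. Therefore
$$2\delta(X)=d^2-(2n+1)d-n(n+1)(g-1)=(d-n)(d-n-1)-n(n+1)g.\qedhere$$
\end{proof}

\begin{remark}
We test Theorem \ref{logconcave} on the Segre threefold $\PP^1\times\PP^1\times\PP^1\subset \PP^7$, for which $d=6$ and $g=1$. Proposition \ref{values} gives $\delta_1=9$ and $\delta_2=3$, hence $\delta_3\leq 3^2/9=1$. This is the exact value, since a general $2\times 2\times 2$ tensor is a sum of two decomposable tensors in exactly one way.
\end{remark}

\section{The bound for $\delta(X)$}

In this section we assume that $n\geq 2$ and $r\geq 2n+1$. The curve section $C:=X_1$ spans $\PP^{r-n+1}$, so
\begin{equation}\label{span}
h^0(C,\OO_C(1))\geq n+3.
\end{equation}
We use Theorem \ref{logconcave} with $j=1$ when $d\leq 2g-2$, and with $j=2$ otherwise. In both cases it bounds $\delta(X)$ by a term of a geometric progression, which must then be compared with a quadratic polynomial. The next observation reduces this comparison to the largest possible dimension.

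\begin{proposition}\label{endpoint}
Fix real numbers $u\geq 0$, $\theta>0$ and $1<m\leq d-1$, and set $P_u(x):=\frac12(d-x)(d-x-1)-u$. If
$$0<P_u(1)\,\theta^{m-1}<P_u(m),$$
then $P_u(1)\,\theta^{x-1}<P_u(x)$ for all $1<x\leq m$.
\end{proposition}

\begin{proof}
The polynomial $P_u$ has two real roots, symmetric about $d-\frac12$. Since $m\leq d-1$ and $P_u(m)>0$, both roots exceed $m$. Hence the function
$$\log P_u(x)-\log P_u(1)-(x-1)\log\theta$$
is concave on $[1,m]$. It vanishes at $1$ and is positive at $m$.
\end{proof}

We shall also use the elementary inequality
\begin{equation}\label{log}
\log\frac ab\geq \frac{2(a-b)}{a+b}\quad \mbox{for } a\geq b>0.
\end{equation}

\subsection{The case $d\leq 2g-2$}

\begin{proposition}\label{large}
If $d\leq 2g-2$, then
$$\delta(X)\leq \delta_1\Bigl(\frac{d-4}{d-1}\Bigr)^{n-1}\quad \mbox{and}\quad \delta(X)+g<\binom{d-n}{2}.$$
\end{proposition}

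\begin{proof}
Clifford's inequality $h^0(C,\OO_C(1))\leq d/2+1$ and (\ref{span}) give
$$d\geq 2n+4\geq 8.$$
We set $e:=r-n\geq n+1$. Castelnuovo's bound for the curve $C\subset \PP^{e+1}$ (\cite{ACGH}, Chapter III, Section 2) gives
$$g\leq \sum_{i\geq 1}\max\{d-1-ie,\,0\}\leq \frac1e\sum_{l\geq 1}\max\{d-1-l,\,0\}\leq \frac{1}{n+1}\binom{d-1}{2}.$$
Let $y:=\delta_1/\delta_0$. The upper bound on $g$ shows that $y\geq \frac{n}{n+1}\cdot\frac{d-2}{d}$. Combining this with $d\geq 2n+4$, and using $g\geq d/2+1$ for the other direction, we obtain
$$y_0:=\frac{n}{n+2}\ \leq\ y\ \leq\ \frac{d-4}{d-1}=:y_1.$$
By Theorem \ref{logconcave} we have $\delta(X)\leq \delta_1y^{n-1}=\delta_0y^n$, which proves the first claim.

Since $g=\binom{d-1}{2}-\delta_0y$, the second claim will follow from
\begin{equation}\label{goal}
y-y^n>c, \quad\mbox{where}\quad c:=\frac{\binom{d-1}{2}-\binom{d-n}{2}}{\binom d2}=\frac{(n-1)(2d-n-2)}{d(d-1)}.
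\end{equation}
The function $y-y^n$ is concave for $y\geq 0$, so it suffices to verify (\ref{goal}) at $y_0$ and at $y_1$.

\noindent (i) $y=y_0$. For $d\geq 2n+4$ the number $c$ decreases with $d$, hence $c\leq \frac{3(n-1)}{2(2n+3)}$. The first three terms of the binomial expansion give $(1+2/n)^n\geq 5-2/n$. Therefore
$$y_0-y_0^n\geq \frac{n}{n+2}-\frac{n}{5n-2}=\frac{4n(n-1)}{(n+2)(5n-2)}>\frac{3(n-1)}{2(2n+3)}.$$
The last step holds because $8n(2n+3)-3(n+2)(5n-2)=n^2+12$.

\noindent (ii) $y=y_1$. We set $u:=d/2+1$, so that $P_u(1)=\delta_0y_1$. Then (\ref{goal}) is equivalent to $P_u(1)\,y_1^{n-1}<P_u(n)$. By Proposition \ref{endpoint}, it is enough to prove this with $n$ replaced by $m:=d/2-2\geq n$. As $P_u(m)=d(d+2)/8$, we need
$$\frac{d-4}{2}\,\log\frac{d-1}{d-4}+\log\frac{d+2}{d-1}>\log 4.$$
By (\ref{log}) and since $d\geq 8$, the left side is at least
$$\frac{3(d-4)}{2d-5}+\frac{6}{2d+1}=\frac32+\frac{6d-69}{2(2d-5)(2d+1)}\geq \frac32-\frac{21}{374}>1.44,$$
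whereas $\log 4<1.39$.
\end{proof}

\subsection{The case $d>2g-2$}
Here we pass to the surface section $S=X_2$.

\begin{proposition}\label{small}
If $d>2g-2$ and $K_X+(n-1)H$ is nef, then
$$\delta(X)\leq \delta_1\Bigl(\frac{d-4}{d}\Bigr)^{n-1}<\binom{d-n}{2}-g.$$
\end{proposition}

\begin{proof}
By adjunction $K_S+H$ is nef, so $g\geq 1$ and $(K_S+H)^2\geq 0$. Since $K_S\cdot H=2g-2-d<0$, we have $p_g(S)=0$. Hence $\chi(\OO_S)\leq 1$, and Noether's formula gives $K_S^2=10-8q(S)-b_2(S)\leq 9$. From $(K_S+H)^2=K_S^2+4g-4-d$ we deduce the classical bound
\begin{equation}\label{lower}
d\leq 4g+5.
\end{equation}
The line bundle $\OO_C(1)$ is nonspecial, so (\ref{span}) and Riemann--Roch give
\begin{equation}\label{upper}
n\leq m:=d-g-2.
\end{equation}
In particular $g\leq d-4$ and $d\geq 5$, and so $0<\delta_1\leq d(d-3)/2$.

Proposition \ref{values} (2) now shows that $\delta_1-\delta_2\geq 2d-6$, whence $\delta_2/\delta_1\leq 1-4/d$. This is the first inequality for $n=2$. For $n>2$ it implies the first inequality, by Theorem \ref{logconcave} with $j=2$.

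For the second inequality we apply Proposition \ref{endpoint} with $u=g$ and with $m$ as in (\ref{upper}). We have $P_g(1)=\delta_1$ and
$$2P_g(m)=g^2+g+2=\frac78(g+1)^2+\frac18(g-3)^2.$$
It therefore suffices to prove that
\begin{equation}\label{goal2}
\frac{d(d-3)}{(g+1)^2}\Bigl(\frac{d-4}{d}\Bigr)^{d-g-3}<\frac78.
\end{equation}
We set $t:=(g+1)/(d-2)$, so that $d-g-3=(d-2)(1-t)$. By (\ref{log}) we have $\log\frac{d}{d-4}\geq \frac{4}{d-2}$. Thus the left side of (\ref{goal2}) is at most
$$\varphi(t):=\frac{d(d-3)}{(d-2)^2}\cdot \frac{\exp(4t-4)}{t^2}.$$
By (\ref{lower}) we have $t\geq t_0:=\frac{d-1}{4(d-2)}$. We also have $t\leq 6/7$. This follows from $g+1\leq d-3$ when $d\leq 9$, and from $g+1\leq (d+3)/2$ when $d\geq 9$. For fixed $d$ the function $\log\varphi$ is convex, so two values remain to be checked.

\noindent (i) $t=t_0$. Since $\frac{d(d-3)}{(d-1)^2}<1-\frac{1}{d-2}<\exp\bigl(-\frac1{d-2}\bigr)$, we get
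$$\varphi(t_0)=16\,\frac{d(d-3)}{(d-1)^2}\,\exp\Bigl(-3+\frac{1}{d-2}\Bigr)<16\exp(-3)<\frac45.$$

\noindent (ii) $t=6/7$. We have $\frac{d(d-3)}{(d-2)^2}\leq \frac98$, because $9(d-2)^2-8d(d-3)=(d-6)^2$. The first four terms of the exponential series show that $\exp(4/7)>7/4$. Hence
$$\varphi(6/7)<\frac98\cdot\frac{49}{36}\cdot\frac47=\frac78.$$
This proves (\ref{goal2}).
\end{proof}

\noindent \emph{Proof of Theorems \ref{main} and \ref{gap}.}
For curves, Theorem \ref{main} is Proposition \ref{values} (1), so let $n\geq 2$. We use the following theorem of adjunction theory, due to Sommese, Van de Ven, Fujita and Ionescu (see \cite{SV} and \cite{BS}, Section 7.2): the class $K_X+(n-1)H$ is nef, unless $(X,H)$ is a linear space, a quadric, the Veronese surface $(\PP^2,\OO(2))$, or a scroll. Linear spaces and quadrics are excluded because $r\geq 2n+1$.

\noindent (i) $X$ is a scroll. By Proposition \ref{values} (3),
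$$\delta(X)+g=\binom{d-n}{2}-\left(\binom{n+1}{2}-1\right)g.$$
The inequality of Theorem \ref{main} follows, with equality exactly when $g=0$.

\noindent (ii) $X$ is the Veronese surface. Then $d=4$, $g=0$, and Proposition \ref{values} gives $\delta(X)=0$. Both bounds hold, and that of Theorem \ref{main} is strict.

\noindent (iii) $K_X+(n-1)H$ is nef. One of Propositions \ref{large} and \ref{small} applies. Each gives the bound of Theorem \ref{gap}, as well as the strict inequality in Theorem \ref{main}. \hfill $\Box$

\section{The degree of the secant variety}

We now drop the assumption $r\geq 2n+1$. If $\dim\Sec(X)<2n+1$ then $\delta(X)=0$, and the degree of $\Sec(X)$ is controlled by an earlier term of the sequence $(\delta_j)$.

\begin{proposition}\label{entry}
If $\dim\Sec(X)=n+1+k$ with $0\leq k\leq n$, then $\deg\Sec(X)\leq \delta_k$.
\end{proposition}

\begin{proof}
Let $z\in\Sec(X)$ be a general point. Then $z\notin X$, and the fibre $\Phi:=\sigma^{-1}(z)$ has pure dimension $n-k$. Proposition \ref{mixed} gives
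$$2\delta_k=\xi^{n+1+k}\cdot h^{n-k}=\deg\Sec(X)\cdot (h^{n-k}\cdot \Phi).$$
The first projection $\Phi\rightarrow X$ is finite. Indeed, a point $x\in X$ determines the line joining $x$ to $z$, and this line meets $X$ in a finite scheme. So the image $\Gamma\subset X$ of $\Phi$ has pure dimension $n-k$, and $h^{n-k}\cdot\Phi\geq \deg\Gamma$.

Since $z$ is general, it lies on a line through two distinct points of $X$, and both of them belong to $\Gamma$. As $z\notin\Gamma$, the set $\Gamma$ is not a linear space. Hence $\deg\Gamma\geq 2$.
\end{proof}

\noindent \emph{Proof of Theorem \ref{secant}.}
Since $r\geq n+1+k$, the section $X_k$ spans a projective space of dimension $r-n+k\geq 2k+1$. It has degree $d$ and sectional genus $g$. Theorem \ref{main} gives $\delta_k\leq \binom{d-k}{2}-g$, and we conclude by Proposition \ref{entry}. \hfill $\Box$

\begin{remark}
For the Veronese surface in $\PP^5$ we have $k=1$, and Theorem \ref{secant} reads $\deg\Sec(X)\leq 3$. For $\PP^2\times\PP^2\subset\PP^8$ we have $k=2$, and Proposition \ref{entry} reads $\deg\Sec(X)\leq \delta_2=3$. In both examples the secant variety is a determinantal cubic, so these bounds are attained.
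\end{remark}

\end{document}
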